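\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\B}{{\cal B}}
\newcommand{\C}{{\bf C}}
\newcommand{\bbox}{\hfill\rule[-0.1mm]{2.5mm}{2.5mm}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{The Catalan matroid from a lower envelope.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ardila's theorem that the Dyck paths of
length $2n$ are the bases of a matroid. We draw one path from the
left end and another from the right end, and their lower envelope is
the Dyck path required by the exchange axiom.

The same drawing describes the independent sets and the spanning
sets, and it applies equally well to all shifted matroids.
\end{abstract}

\section{Introduction}\label{sec:intro}

Walk from $(0,0)$ to $(2n,0)$ using \emph{up-steps} $(1,1)$ and
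\emph{down-steps} $(1,-1)$. If the walk is nowhere below the
$x$-axis, it is called a \emph{Dyck path} of length $2n$. Ardila
\cite[Theorem 2.1]{Ar03} proved that these paths, each recorded by
the positions of its up-steps, are the bases of a matroid. This is
the \emph{Catalan matroid} $\C_n$.

Several proofs are known, and none is long. They either select an
element and justify the selection by counting, or identify the Dyck
paths with the bases of a matroid built in another way. The proof
given here lets a picture produce the new basis. It has no cases and
no height estimates, and it quotes no other theorem.

Section \ref{sec:matroid} contains this proof, a comparison with the
earlier ones, and a description of the independent and spanning sets
of $\C_n$. In Section \ref{sec:shifted}, we replace the $x$-axis by
an arbitrary path and obtain Ardila's more general theorem on shifted
matroids.

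The reader needs only the definition of a matroid by its bases
\cite[Section 1.2]{Ox92}. Results of \cite{Ar03} are numbered as in
the arXiv version.

\section{The matroid}\label{sec:matroid}

We regard a set $P \subseteq [2n] = \{1, \ldots, 2n\}$ as a
\emph{path} with $2n$ steps: step $i$ goes up if $i \in P$, and down
otherwise. This fixes the shape of the path, but leaves us free to
slide it vertically. Dyck paths are always drawn from $(0,0)$ to
$(2n,0)$. The \emph{lower envelope} of two drawings is their
pointwise minimum.

\begin{theorem}[Ardila, \cite{Ar03}]\label{th:bases}
The Dyck paths of length $2n$, regarded as subsets of $[2n]$, are the
bases of a matroid.
\end{theorem}

\noindent \emph{Proof.} There is at least one Dyck path, namely
$[n]$, so only the exchange axiom is at issue. Given Dyck paths $A$
and $B$ and an element $a \in A-B$, we must find $b \in B-A$ such
that $(A-a) \cup b$ is a Dyck path. Let
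$$
X = A-a, \qquad Y = X \cup B.
$$
Draw $Y$ \emph{starting} at $(0,0)$, and draw $X$ \emph{ending} at
$(2n,0)$.

Neither drawing goes below the $x$-axis. Indeed, $Y$ starts where $B$
does and steps up whenever $B$ does, so it is never below $B$.
Symmetrically, $X$ ends where $A$ does and steps down whenever $A$
does, so it is never below $A$.

Let $C$ be their lower envelope. Every vertex $(x,y)$ of either
drawing has $x+y$ even, so the two cannot cross in the middle of a
step. Thus $C$ is a path, and each of its steps is a step of $X$ or
of $Y$; since $X \subseteq Y$, this gives
$X \subseteq C \subseteq Y$. Also, $C$ is nowhere below the axis and
passes through $(0,0)$ and $(2n,0)$, so it is a Dyck path.

As $|C| = n = |X|+1$, we have $C = X \cup b$ for some
$b \in Y-X = B-A$. \bbox

\medskip

For example, take $n=4$, $A=\{1,2,5,6\}$, $B=\{1,3,4,7\}$ and $a=2$.
The table lists the heights of the two drawings and of their lower
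envelope.
$$
\begin{array}{l|ccccccccc}
x                   & 0 & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 \\ \hline
X = \{1,5,6\}       & 2 & 3 & 2 & 1 & 0 & 1 & 2 & 1 & 0 \\
Y = \{1,3,4,5,6,7\} & 0 & 1 & 0 & 1 & 2 & 3 & 4 & 5 & 4 \\ \hline
C = \{1,3,5,6\}     & 0 & 1 & 0 & 1 & 0 & 1 & 2 & 1 & 0
\end{array}
$$

\medskip

The closest earlier proof is Ardila's own, which verifies the same
axiom. He first determines all $k$ for which $(A-a) \cup k$ is a Dyck
path, computing heights separately for $k<a$ and $k>a$. He then
selects $b = \min(B-A)$ and, when $b>a$, shows that $A$ is at least
two units above $B$ between $a$ and $b$. The envelope arrives at the
same $b$, since $X$ starts two units above $Y$ and the gap closes at
the first element of $Y-X$. But we never had to know this, nor to
locate $b$ relative to $a$. What removes the case analysis is
measuring against $B$ from the left end and against $A$ from the
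right end.\footnote{Once Ardila's $b$ is named, our argument can be
said without the drawing. Through step $b$, the path $(A-a) \cup b$
steps up whenever $B$ does, and after step $b$ it steps down whenever
$A$ does. The three paths have the same endpoints, so it is weakly
above $B$ on the first stretch and weakly above $A$ on the second.}

The other standard proofs pass through a second object. Bonin, de
Mier and Noy \cite[Theorem 3.3]{BMN03} identify lattice paths with
the transversals of a system of intervals, and rely on the
Edmonds--Fulkerson theorem \cite{EF65} that partial transversals form
a matroid. Their method also allows an upper boundary, which we do
not treat. One can instead build $\C_n$ by adding coloops and taking
free extensions \cite{Cr65}, \cite[Theorem 3.14]{BMN03}, or compute
the minors of a generic staircase matrix \cite[Theorem 5.1]{Ar03}.
Finally, one can define independence by capacities on a chain of
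sets, as for laminar matroids \cite{FO17} or scheduling with
deadlines \cite[Section 16.5]{CLRS}. The augmentation axiom is then
proved by choosing an extremal member of the chain and counting,
after which the maximal independent sets must be matched with the
Dyck paths.

\medskip

Our proof used very little about $X$ and $Y$, and so it shows more.

\begin{proposition}\label{prop:between}
Let $X \subseteq Y \subseteq [2n]$. There is a Dyck path $C$ with
$X \subseteq C \subseteq Y$ if and only if $X$ never goes below its
final height and $Y$ never goes below its initial height.
\end{proposition}

\noindent \emph{Proof.} Draw $Y$ starting at $(0,0)$ and $X$ ending
at $(2n,0)$. The condition says that neither drawing goes below the
axis. If $C$ exists, this follows from the second paragraph of the
proof of Theorem \ref{th:bases}, with $A=B=C$. Conversely, if the
condition holds, the third paragraph shows that the lower envelope is
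a suitable $C$. \bbox

\medskip

Taking $Y=[2n]$, we see that the independent sets of $\C_n$ are the
paths whose minimum height is attained at the end. Taking
$X=\emptyset$, we see that the spanning sets are those whose minimum
height is attained at the start. These are Propositions 2.4 and 2.5
of \cite{Ar03}, whose proofs are left there to the reader.

\section{Shifted matroids}\label{sec:shifted}

The $x$-axis served only as a floor, and any path can take its place.
This yields the \emph{shifted matroids} of Ardila and Klivans
\cite{Ar03, Kl03}, also called nested or Schubert matroids, which go
back to Crapo \cite{Cr65}. In \cite{Ar03} their exchange axiom is
checked by a separate and longer comparison of indices.

\begin{theorem}[{\cite[Theorem 4.1]{Ar03}}]\label{th:shifted}
Fix positive integers $s_1 < \cdots < s_n$. The sets of positive
integers $\{a_1 < \cdots < a_n\}$ with $a_i \leq s_i$ for every $i$
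are the bases of a matroid.
\end{theorem}

\noindent \emph{Proof.} Call this collection $\B$; it contains
$S = \{s_1, \ldots, s_n\}$. Regard subsets of $[s_n]$ as paths with
$s_n$ steps, and draw $S$ from $(0,0)$. The inequality $a_i \leq s_i$
says that a path takes its $i$-th up-step no later than $S$ does.
Hence $\B$ consists of the paths which join the endpoints of $S$ and
are never below $S$.

Given $A,B \in \B$ and $a \in A-B$, draw $X=A-a$ ending where $S$
ends, and $Y = X \cup B$ starting where $S$ starts. As before, $X$ is
never below $A$, $Y$ is never below $B$, and all vertices have even
coordinate sum. So the lower envelope is a path $C$ with
$X \subseteq C \subseteq Y$, which is never below $S$ and passes
through both endpoints of $S$. Therefore $C \in \B$, and
$C = (A-a) \cup b$ for some $b \in B-A$. \bbox

\section{Acknowledgements}

The theorems above, and the dictionary between subsets and paths, are
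taken from \cite{Ar03}. It is classical that the pointwise minimum of
two lattice paths is a lattice path, and switching from one path to
another at a common vertex is familiar from Gessel and Viennot
\cite{GV85}. Placing a basis between an independent set and a
spanning set that contains it is the well-known ``middle basis''
property of matroids. A direct verification of the basis axioms for a
measurable analogue of lattice path matroids appears in
\cite[Section 3.5]{BIS26}. The contribution of this note is only to
anchor $X$ and $Y$ at opposite ends, so that their envelope is the
required basis. We do not know an earlier source for this argument,
although something so elementary may have been noticed before.

\end{document}
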